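\documentclass[12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Adv}{\operatorname{Adv}}

\begin{document}

\title{The security exponent of key-alternating Feistel ciphers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to factors polynomial in $n$, how many queries are needed to distinguish a key-alternating Feistel cipher on $2n$ bits from a random permutation. The round functions are independent public random functions, and the round keys are independent. For every fixed number $r\ge5$ of rounds the answer is $2^{n(r-3)/(r-2)}$. The security bound holds against adaptive chosen-ciphertext attacks, and a non-adaptive chosen-plaintext attack matches it. Thus $t+3$ rounds give the exponent $t/(t+1)$, for which Lampe and Seurin required $6t$ rounds.
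\end{abstract}

\maketitle

\section{Introduction}

Luby and Rackoff \cite{LR} showed that a Feistel network turns secret random functions into a pseudorandom permutation. Patarin \cite{Pa} extended this to a number of queries of the order of $N=2^n$, the size of the domain of the round functions. In most Feistel ciphers, however, the round functions are public, and the secret consists of round keys added to their inputs. Lampe and Seurin \cite{LS} modelled this by the \emph{key-alternating Feistel cipher}, in which the adversary has oracle access to the round functions.

For the related key-alternating ciphers, which iterate public permutations of the whole block, the number of queries that $r$ rounds withstand was conjectured in \cite{Bog} and determined by Chen and Steinberger \cite{CS}. Less is known in the Feistel case. Gentry and Ramzan \cite{GR} proved security up to $N^{1/2}$ queries for a four-round scheme. Lampe and Seurin proved that $6t$ rounds resist chosen-ciphertext attacks with up to about $N^{t/(t+1)}$ queries, and that $3t$ rounds suffice against non-adaptive chosen plaintexts. Guo and Wang \cite{GW} reached $N^{2/3}$ with six rounds. For round functions built from public \emph{permutations}, five rounds were treated in \cite{BBDNR}, and Naito, Sasaki and Sugawara \cite{NSS} obtained tight bounds. To our knowledge, the exponent in the original model with random functions has not been determined for any $r\ge5$.

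Our first aim is to prove security up to $N^{(r-3)/(r-2)}$ queries, apart from a factor polynomial in $n$. This gives $N^{2/3}$ for five rounds and $N^{3/4}$ for six. There are two obstacles. Different cipher queries collide in the inner rounds, and the adversary may query the round functions after it has seen the answers of the cipher. We integrate out the cipher queries one at a time and obtain a majorant for the joint law of any bounded number of them, uniformly in the number of the others. The majorant reduces the collisions to a finite counting problem. A martingale estimate handles the later queries.

Our second aim is to show that the exponent cannot be improved. The attack tries all keys against the known parts of the tables, as in \cite{Bog}. It uses the non-uniform output of a random function, a weakness studied in \cite{RPD}.

Section \ref{overview} fixes the model. Section \ref{chains} collects the counting bounds, and Section \ref{process} constructs the majorant. The main result is Theorem \ref{main} in Section \ref{security}, and the attack is in Section \ref{attack}. Two longer counting arguments are given in the appendices.

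\section{Key-Alternating Feistel Ciphers -- An Overview}\label{overview}

Fix $r\ge5$, and put $t=r-3$, $G=\mathbb F_2^n$ and $N=2^n$. Let the tables $F_1,\dots,F_r:G\to G$ and the keys $\kappa_1,\dots,\kappa_r\in G$ be independent and uniform. Write $f_j(x)=F_j(x+\kappa_j)$.

\begin{defi}
A \emph{trajectory} is a sequence $(x_0,\dots,x_{r+1})$ in $G$ with
\begin{equation}\label{round}
x_{j+1}=x_{j-1}+f_j(x_j),\qquad 1\le j\le r .
\end{equation}
We call $x_j$ its position at \emph{layer} $j$. The cipher maps the plaintext $(x_0,x_1)$ to the ciphertext $(x_r,x_{r+1})$.
\end{defi}

An adversary is computationally unbounded. It makes at most $p$ queries to each table and at most $q$ forward or backward queries to a permutation of $G^2$, adaptively and in any order. Let $\Adv(q,p)$ be the largest advantage with which it distinguishes the cipher from a uniform permutation independent of the tables. Until Section \ref{attack} we assume
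\begin{equation}\label{range}
N/p\le q\le p,\qquad\text{and we put}\quad \rho=p/N,\quad \delta=q\rho^t+\rho .
\end{equation}
We write $A\lesssim B$ if $A\le n^CB$ for large $n$, with $C$ depending only on $r$. We may assume that $\rho$ is smaller than any fixed negative power of $n$, since otherwise our security bound is trivial.

\subsection{Hybrid Experiments}
We may take the adversary to be deterministic and defined for all sequences of answers. We may also assume that it queries $F_j$ on a set $D_j$ of exactly $p$ points, makes exactly $q$ cipher queries, and never submits a plaintext or ciphertext that has already occurred. From now on, ``query'' means cipher query.

Let $\PP$, with expectation $\E$, describe the experiment in which the queries receive independent uniform answers. Let $\tau$ be the complete transcript. Given $\tau$, the keys and the table values outside the sets $D_j$ are independent and uniform. The law of $\tau$ is within $q^2/N^2\le\rho^2$ of its law for a uniform permutation. Let $W_0$ be the indicator that the $q$ plaintexts are distinct and the $q$ ciphertexts are distinct. Then $\E W_0\ge1-\rho^2$. All counts below are made on the event $W_0=1$.

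Let $X^i$ be the trajectory with the plaintext of query $i$, and let $Y^i$ be the trajectory with its ciphertext. Put
\[
I_i=N^2\,\one\{X^i=Y^i\},\qquad d\PP_m=I_1\cdots I_m\,d\PP .
\]
Then $\PP_m$ is the experiment in which the cipher answers the first $m$ queries. In particular, $\PP_q$ is the real experiment.

\subsection{Entries and Paths}
An \emph{entry} is a pair $(j,x)$ with $1\le j\le r$, and its \emph{value} is $f_j(x)$. It is \emph{inner} if $2\le j\le r-1$. It is \emph{public} if $x+\kappa_j\in D_j$, where $D_j$ always denotes the set at the end of the interaction. An evaluation \emph{reads} the entries whose values it uses.

The \emph{path} of query $i$ is $X^i$ if the query is forward, and $Y^i$ if it is backward. Its \emph{root} is the first non-public entry of the path in the order of evaluation, if there is one.

Each query owns the two outer entries $(1,x_1)$ and $(r,x_r)$, which are visible in $\tau$. One is its \emph{input entry} and the other is its \emph{answer entry}. A query is \emph{marked} if its answer entry belongs to an earlier query or is the answer entry of a later one. An unmarked query $i$ is the \emph{parent} of $i'$, and $i'$ is its \emph{child}, if the answer entry of $i$ is the input entry of $i'$. A query has at most one parent, which precedes it.

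Reversing the order of the rounds exchanges the two directions. We often describe only one of two mirror cases.

\section{Chains and Bounds for Their Weights}\label{chains}

\begin{lemma}\label{regular}
For any fixed $A$, the following hold with probability at least $1-N^{-A}$.
\begin{itemize}
\item[(R1)] For all keys and all $a<b$, the number of trajectories with prescribed $x_a$ and $x_b$ is $\lesssim1$.
\item[(R2)] For all $j$, $z$ and $d\ne0$, each of the equations $F_j(u)=z$ and $F_j(u)+F_j(u+d)=z$ has $\lesssim1$ solutions.
\item[(R3)] Under $\PP$, the number of marked queries is $\lesssim q\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For (R1) let $b\ge a+2$, and fix the keys and all tables except $F_{b-1}$. The $N$ trajectories with the given $x_a$ have distinct pairs $(x_{b-2},x_{b-1})$. Hence each entry of round $b-1$ sends at most one of them to the given $x_b$. The count is therefore a sum of independent indicators with mean one. The Chernoff bound and a union bound give (R1). They give (R2) in the same way, after grouping $u$ with $u+d$.

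An answer entry belongs to an earlier query with conditional probability at most $\rho$. Each such event accounts for at most two marked queries. Since $q\rho\ge1$, (R3) follows.
\end{proof}

Every quantity integrated below is at most $N^{O(1)}$ times one of the densities $I_1\cdots I_m$, and the tables are uniform under each $\PP_m$. We fix $A$ large and omit the errors caused by the failure of Lemma \ref{regular}. We do the same for other events whose probability can be made smaller than $N^{-A}$, which we call \emph{negligible}.

Suppose that an evaluation passes through round $j$ and must reach a given position at a later layer. By (R1), only $\lesssim1$ values of $f_j(x_j)$ achieve this. With everything else fixed, the event thus has probability $\lesssim1/N$ over $\kappa_j$, by (R2). The same holds over the value of $(j,x_j)$ if that entry is not public. We say that the key, or the value, \emph{pays} for the equation.

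We call $X^i$ and $Y^i$ the forward and backward \emph{tokens} of query $i$. Two sequences \emph{meet} at a layer if their positions there agree. A token is evaluated only as far as the layer at which it is used.

\begin{lemma}\label{tokens}
Fix $\tau$ and the tables. Two tokens of different queries meet at a given inner layer with probability $\lesssim1/N$. Two such meetings at inner layers $\ell<\ell'$ have joint probability $\lesssim1/N^2$, except possibly if both tokens at $\ell$ are backward and both tokens at $\ell'$ are forward.
\end{lemma}

\begin{proof}
If the directions differ, $\kappa_{\ell-1}$ pays for a meeting at $\ell$. Two distinct forward trajectories that meet at $\ell$ differ at $\ell-1$, so $\kappa_{\ell-1}$ again gives probability $\lesssim1/N$, by (R2). The backward case is symmetric.

Now consider two meetings. A meeting does not depend on the key of its own layer. If one meeting involves both directions, the key of the other layer pays for it. If all tokens are forward, use $\kappa_{\ell'-1}$ for the second meeting, and argue symmetrically if all are backward. In the remaining case the two meetings depend on disjoint sets of keys.
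\end{proof}

\begin{defi}
A \emph{chain} of query $i$ with \emph{gap set} $\Gamma\subset\{1,\dots,r\}$ is a sequence that has the plaintext and ciphertext of $i$ and satisfies \eqref{round} for $j\notin\Gamma$. It reads its entries at the layers outside $\Gamma$. Its \emph{weight} is $N^{2-|\Gamma|}$.
\end{defi}

Equivalently, evaluate the cipher with independent uniform \emph{gap values} in place of $f_j(x_j)$ for $j\in\Gamma$. The weight of a chain is $N^2$ times the probability of obtaining it.

\begin{lemma}\label{weight}
Fix a query and $\Gamma$. If $|\Gamma|\ge2$, the total weight of the chains is $\lesssim1$. If $|\Gamma|\ge3$ and $\min\Gamma<\ell<\max\Gamma$, the total weight of those with prescribed $x_\ell$ is $\lesssim1/N$.
\end{lemma}

\begin{proof}
The positions at the first and last gap are determined. By (R1), the positions at the other $|\Gamma|-2$ gaps determine the chain up to $\lesssim1$ choices. Prescribing $x_\ell$ fixes one of these positions if $\ell\in\Gamma$. Otherwise $\ell$ lies between two consecutive gaps, one of which is neither first nor last. By (R1), $x_\ell$ and the position at the other gap leave $\lesssim1$ choices for it.
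\end{proof}

We shall often \emph{cut} a path. Suppose that an integrand contains $I_i$, and that some non-public entries of path $i$ are read by nothing else. Integration over their values replaces $I_i$ by the weighted sum over chains with gaps at those layers. Gaps can be added to a chain in the same way. A cut at two layers $b<c$ leaves $\lesssim1$ chains, which agree with $X^i$ up to layer $b$ and with $Y^i$ from layer $c$ on. So at every layer not strictly between $b$ and $c$, the path may be replaced by a token, at a cost $\lesssim1$.

Let $x$ be a chain with at least two gaps. A token of another query is \emph{attached} to $x$ at the inner layer $\ell$ if it meets $x$ there, the entry $(\ell,x_\ell)$ is not public, and the token reads no non-public inner entry that $x$ reads. Tokens attached to one chain will always have different queries and different layers. An attached token is \emph{free} if it reads some non-public inner entry. Otherwise it is a \emph{left} token if it is forward, and a \emph{right} token if it is backward.

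\begin{defi}
A \emph{triangle} is a chain with two attached tokens that read a common non-public inner entry. A \emph{star} consists of a chain $x$ of a query $k$, sets of layers $A$ and $T$, a bit $\varepsilon$, and tokens attached at layers of $T$, no two of which form a triangle, such that:
\begin{itemize}
\item[(i)] The entries of $x$ at $A$ are public. Those at $T$ are inner and non-public, and none is the first non-public entry of $x$ from the input side.
\item[(ii)] There is at most one left token and at most one right token. Every layer of $T$ without a token lies below the layer of the left token or above that of the right token.
\item[(iii)] If $\varepsilon=1$, then $k$ is marked and the layer of its answer entry is not in $A$.
\end{itemize}
The \emph{order} of the star is $|A|+|T|+\varepsilon$. Stars and triangles have the weight of their chain.
\end{defi}

\begin{prop}\label{stars}
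Under $\PP$, the expected total weight of all triangles is $\lesssim\rho^2$. For $0\le\beta\le t$, the expected total weight of all stars of order at least $\beta$ is $\lesssim q\rho^\beta$.
\end{prop}

The proof is in Appendix \ref{appA}.

\section{The Weight Process and Its Majorant}\label{process}

Consider the paths of the first $m$ queries, on the event $I_1\cdots I_m\ne0$. Two paths \emph{share} an entry if it is a non-public inner entry of both. A non-public entry of a path, other than its root, is \emph{private} if it is inner and not shared, or if it is the answer entry of an unmarked query. Let $\cG_m$ be the event that the following hold for these paths.
\begin{itemize}
\item[(G1)] Every path has at least three private entries.
\item[(G2)] No two paths share two entries. A parent and its child share no entry, and no third path shares an entry with each of them.
\end{itemize}
A path with exactly three private entries is \emph{fragile}. A private answer entry can lie on another path only if that path is a child.

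Let $\sigma_k$ consist of the public entries, the entries of the paths $1,\dots,k-1$, the root of $k$, and the answer entries of the marked queries among $1,\dots,k$. Let $\cF_k$ be generated by $\tau$, the keys and the values on $\sigma_k$. Given $\cF_k$, all other values are independent and uniform under $\PP$. Define
\begin{align}
g_k&=\E\big[I_k\,\one\{\text{path $k$ has at least three entries outside $\sigma_k$}\}\mid\cF_k\big],\\
W_k&=W_{k-1}\,\frac{I_k\,\one_{\cG_k}}{\max(1,g_k)} .
\end{align}
The private entries of $k$ lie outside $\sigma_k$. Hence $\E[W_k\mid\cF_k]\le W_{k-1}$, and so $\E[W_q\mid\tau]\le1$. Also $W_q\le I_1\cdots I_q$. It follows that the advantage of our adversary is at most
\begin{equation}\label{adv}
1-\E W_q+\rho^2 .
\end{equation}
This last step is the H-coefficient argument \cite{PaH} in its expectation form \cite{HT}.

For a forward query $k$ put
\[
a=\min\big(\{r-1\}\cup\{j:(j,X^k_j)\notin\sigma_k\}\big),\qquad
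c=\max\big(\{a+1\}\cup\{j:(j,Y^k_j)\notin\sigma_k\}\big).
\]
For a backward query define $a<c$ by reflection. The \emph{frontier} of $k$ consists of $(a,X^k_a)$ and $(c,Y^k_c)$. Its \emph{fixed part} consists of the entries of $X^k$ below $a$ and those of $Y^k$ above $c$. Both are $\cF_k$-measurable. We call $k$ \emph{open} if $c\ge a+2$. In that case the frontier is outside $\sigma_k$ and the root is in the fixed part. Otherwise $g_k=0$.

The next proposition bounds the effect of all but a few queries.

\begin{prop}\label{majorant}
Fix $\tau$, the keys, a set $S\subset\{1,\dots,m\}$, and a set $\Sigma$ of $O(1)$ non-public entries together with their values. Assume that these data determine the paths in $S$. Let $\mathcal S$ be the event that {\rm(R1)} holds and that every path $j\le m$ outside $S$ has three private entries, none of which is an inner entry of $\Sigma$. Then
\[
\E\big[W_m\one_{\mathcal S}\mid\tau,\kappa,f|_\Sigma\big]\lesssim\prod_{i\in S}I_i .
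\]
\end{prop}

\begin{proof}
For $j\notin S$, let $J_j$ be $I_j$ times the indicator that path $j$ has three entries outside $\sigma_j$, of which at most one is outer and none is an inner entry of $\Sigma$. Let $g_j'$ be the expectation of $J_j$ given $\cF_j$ and the values on $\Sigma$. Then $\prod_{j\notin S}J_j/g'_j$ has conditional expectation at most one, with $0/0=0$. It suffices to show that $\prod_{j\notin S}g_j'/\max(1,g_j)\lesssim1$ whenever $W_m\one_{\mathcal S}\ne0$.

Each path counted in $g'_j$ is a chain whose gaps are its layers outside $\sigma_j\cup\Sigma$. There are at least two gaps, so $g'_j\lesssim1$. We use this bound when a frontier entry of $j$ lies in $\Sigma$. That happens at most $|\Sigma|$ times, because the entry then belongs to $\sigma_{j+1}\setminus\sigma_j$.

Otherwise there are at least three gaps, including $a$ and $c$, since an outer entry outside $\sigma_j$ belongs to the frontier. The paths that avoid $\Sigma\setminus\sigma_j$ contribute at most $g_j$. The others contribute $\lesssim1/N$ by Lemma \ref{weight}. The product of these factors is at most $(1+n^{O(1)}/N)^q=O(1)$.
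\end{proof}

We apply Proposition \ref{majorant} to each realization of a bounded configuration and then sum. The effect is to replace $W_m$ by the factors $I_i$ of the paths in the configuration.

\begin{defi}
Assume $\cG_{k-1}$, and call the paths $1,\dots,k-1$ \emph{old}. A \emph{candidate} of $k$ is a chain of $k$ with $\{a,c\}\subset\Gamma\subset[a,c]$ that reads only entries of $\sigma_k$. If $k$ is open, we also require $|\Gamma|\ge3$.

The \emph{score} of a candidate is the number of its entries at layers other than $a,c$ that lie in $\sigma_k$ and are not the root. It \emph{touches} an old path at a layer other than $a,c$ if both have the same non-public inner entry there. It is \emph{harmful} if it touches
\begin{itemize}
\item[(H1)] a private entry of a fragile path, or
\item[(H2)] the same path, or a parent and its child, at two different layers, or
\item[(H3)] the parent of $k$, or a path that shares an entry with the parent of $k$.
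\end{itemize}
Let $H_k$ be the total weight of the harmful candidates, and let $Q_k(\beta)$ be that of the harmless candidates with score at least $\beta$.
\end{defi}

\begin{prop}\label{counts}
For $0\le\beta\le t$ and all $m$,
\[
\sum_k\E[W_{k-1}Q_k(\beta)]\lesssim q\rho^\beta+\rho^2,\qquad
\E[W_m\,\#\{\text{fragile paths}\}]\lesssim q\rho^{t-1}+\rho^2 .
\]
\end{prop}

\begin{proof}
An entry counted in the score of a harmless candidate is public, or is the answer entry of the marked query $k$, or is a touch. For each such touch choose an old path through it. These paths are distinct, as (H2) fails. Each has three private entries that are read neither by the candidate nor by another chosen path. For inner entries this is because (H1) and (H2) fail, and for an answer entry it is because (H2) and (H3) fail. Two of the three lie on the same side of the touch. A cut at these two turns the path into an attached token.

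If two of these tokens form a triangle, keep only those two. Otherwise discard all left tokens but the highest and all right tokens but the lowest. What remains is a star whose order is at least the score.

Now apply Proposition \ref{majorant}, with $S$ the retained queries and $\Sigma$ the non-public entries read by their paths or by the candidate. The event $\mathcal S$ holds because the candidate is harmless. Make the cuts and apply Proposition \ref{stars}.

For the second bound, cut a fragile path at its three private entries. Apart from these and the root, it has $r-4=t-1$ entries. Each is public, shared, or the answer entry of a marked query. Repeat the argument with this path included in $S$, using (G1) and (G2) in place of harmlessness.
\end{proof}

\begin{prop}\label{harm}
We have $\sum_k\E[W_{k-1}H_k]\lesssim\delta$.
\end{prop}

The proof is in Appendix \ref{appB}.

\section{The Security Bound}\label{security}

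\begin{theo}\label{main}
For every $r\ge5$ there is a constant $C$ such that, for all large $n$ and all $N/p\le q\le p\le N$,
\[
\Adv(q,p)\le n^C\left(\sqrt{q\,(p/N)^{r-3}}+\frac pN\right).
\]
In particular, there is $C'$ such that $\Adv(q,q)\to0$ whenever $q\le n^{-C'}N^{(r-3)/(r-2)}$.
\end{theo}

It remains to show that $g_k$ is close to one. The set $\sigma_k$ includes table queries that are made after the answer to $k$ and may depend on it. We therefore prove a concentration bound that holds for all possible frontiers at once. We use Freedman's inequality \cite{Fr}: a martingale $U$ that starts at zero, with increments bounded by $\Delta$ and predictable quadratic variation $V$, satisfies
\begin{equation}\label{freedman}
\PP(|U|\ge\lambda,\ V\le v)\le2\exp\Big(-\frac{\lambda^2}{2v+2\Delta\lambda}\Big).
\end{equation}

\begin{lemma}\label{fluct}
We have $\sum_k\E[W_{k-1}|g_k-1|]\lesssim\sqrt{q\rho^t}+\delta$.
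\end{lemma}

\begin{proof}
If $k$ is not open, it has one candidate, of weight one and score at least $t$. By Propositions \ref{counts} and \ref{harm}, such queries contribute $\lesssim\delta$.

Let $k$ be open, with frontier positions $x_a,x_c$. Put
\[
\varphi_j=\one\{(j,x_j)\in\sigma_k\}\big(\one\{f_j(x_j)=x_{j-1}+x_{j+1}\}-1/N\big).
\]
For $B\subset\{a+1,\dots,c-1\}$ let $\nu=|[a,c]\setminus B|$. Then
\[
\E[I_k\mid\cF_k]=\sum_{x_{a+1},\dots,x_{c-1}}\ \prod_{a<j<c}\Big(\frac1N+\varphi_j\Big)=\sum_BU_B,
\qquad U_B=N^{2-\nu}\sum_{x_{a+1},\dots,x_{c-1}}\ \prod_{j\in B}\varphi_j ,
\]
and $U_\emptyset=1$. Let $M_B$ be the total weight of the candidates with $\Gamma\supset[a,c]\setminus B$ whose entries at $B$ lie in $\sigma_k$. Their score is at least $r-1-\nu$. So for each of the finitely many choices of $(a,c,B)$,
\begin{equation}\label{mass}
\sum_k\E[W_{k-1}M_B]\lesssim q\rho^{r-1-\nu}+\delta .
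\end{equation}

If $\nu=2$, expand the product in $U_B$. The term without a factor $1/N$ counts the paths with exactly two entries outside $\sigma_k$, which are those omitted from $g_k$. The other terms total at most $M_B$ in absolute value. By \eqref{mass} they contribute $\lesssim\delta$.

Now let $B\ne\emptyset$ and $\nu\ge3$. Suppose that $[a,c]\setminus B$ contains two consecutive layers. Up to reflection, it then contains $j+1$ and $j+2$ for some $j\in B$. The variable $x_{j+1}$ occurs only in $\varphi_j$, and summing over it gives $U_B=0$. We may therefore assume that $[a,c]\setminus B$ has no consecutive layers.

Work under $\PP_{k-1}$ with fixed keys, and sample table values when they are first needed. After the interaction, expose the remaining entries of $\sigma_k$. Each new value is uniform. For \emph{fixed} $(a,c,B,x_a,x_c)$, the expression $U_B$ computed from the entries exposed so far is thus a martingale that starts at zero. We claim that its increments are bounded by some
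\[
\Delta\lesssim\rho^{\nu-3}/N ,
\]
as long as the exposed values satisfy (R1).

To see this, use $|\varphi_j|\le\one\{(j,x_j)\text{ exposed}\}\,(\one\{\eqref{round}\text{ holds at }j\}+1/N)$. An increment is then bounded by the weight of sequences on $[a,c]$ with a gap set $\Gamma\supset[a,c]\setminus B$, exposed entries at $B$, and one prescribed position at a layer of $B$. The gaps divide $[a,c]$ into $|\Gamma|-1\ge2$ segments.

Evaluate inwards from both ends, leaving one segment to the last. Choose it so that the prescribed position is reached in another segment. Each segment starts with one free position. By (R1), this has $\lesssim1$ choices in the last segment and in the segment that reaches the prescribed position. The layers outside $B$ divide $[a,c]$ into $\nu-1$ blocks, and at least $\nu-3$ blocks contain neither of these two segments. In each such block the first free position is at a layer of $B$, so it has $O(p)$ choices. The weight is therefore $\lesssim N^{2-|\Gamma|}N^{|\Gamma|-3}\rho^{\nu-3}$, as claimed.

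The predictable quadratic variation is at most $\Delta$ times the sum of the conditional means of the absolute increments. Assign each sequence to its last exposed entry at $B$, where $|\varphi_j|$ has mean at most $2/N$. This gives $V\le2\Delta M_B$. Apply \eqref{freedman} for dyadic $v\ge\Delta^2$ and take a union bound over $(a,c,B,x_a,x_c)$. Outside a negligible event,
\[
|U_B|\lesssim\Delta+\sqrt{\Delta M_B}.
\]
Since $\E W_{k-1}\le1$, the Cauchy--Schwarz inequality and \eqref{mass} give
\[
\sum_k\E[W_{k-1}|U_B|]\lesssim q\Delta+\sqrt{q\Delta\,(q\rho^{r-1-\nu}+\delta)}
\lesssim\rho+\sqrt{q\rho^t+\rho\delta}\, .
\]
Here we used $q\Delta\lesssim\rho^{\nu-2}$. As $\rho\le\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each path counted in $g_k$ is a candidate, with gaps at its entries outside $\sigma_k$. These entries are private. If the candidate is harmless, every old path keeps three private entries and (G2) persists, so $\cG_k$ holds. Hence
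\[
W_{k-1}-\E[W_k\mid\cF_k]\le W_{k-1}\big(|g_k-1|+H_k\big).
\]
Sum over $k$ and use Lemma \ref{fluct}, Proposition \ref{harm} and \eqref{adv}. The advantage is $\lesssim\sqrt{q\rho^t}+q\rho^t+\rho$. The middle term can be dropped, because the claim is trivial if $q\rho^t>1$. The last assertion follows by taking $p=q$ and using that $\Adv$ is monotone in both arguments.
\end{proof}

\section{A Matching Attack}\label{attack}

\begin{prop}\label{lower}
For every $r\ge5$ there are $c_0,C_0>0$ with the following property. If $n$ is large, $q\le p\le c_0N$ and $q\rho^{r-3}\ge C_0n$, then some non-adaptive chosen-plaintext adversary has advantage at least $1/2$.
\end{prop}

\begin{proof}
Choose the $D_j$ as independent uniform sets of size $p$, and query $q$ distinct plaintexts $(x_0,0)$. Put $L=F_{r-1}(D_{r-1})$.

Let $\theta$ be a guess for $(f_1(0),\kappa_2,\dots,\kappa_{r-3})$. Call a plaintext \emph{visible} if, under this guess, its rounds $2,\dots,r-3$ use only queried table values. Its position $x_{r-2}$ can then be computed. Select the first visible plaintext for each value of $x_{r-2}$, and let $m_\theta$ be the number selected. A selected plaintext is a \emph{hit} if $x_r+x_{r-2}\in L$. Accept if for some $\theta$ we have $m_\theta\ge q\rho^{r-4}/4$ and the fraction of hits is at least $|L|/N+\rho/4$.

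For uniform answers, the hits are independent with probability $|L|/N\le\rho$. By the Chernoff bound, each guess leads to acceptance with probability at most $\exp(-\Omega(q\rho^{r-3}))$. There are $N^{r-3}$ guesses, so for large $C_0$ the acceptance probability is $o(1)$. For a uniform permutation it changes by at most $c_0^2$.

Now take the cipher and the correct guess. Two of the plaintexts meet at a given layer $j\ge2$ with probability at most $1/N$. For small $c_0$, Markov's inequality shows that with probability at least $0.9$, at least half of them meet no other at the layers $2,\dots,r-2$. Given the tables and keys, each of these is visible with probability $\rho^{r-4}$, and the correlations are nonpositive. By Chebyshev's inequality, $m_\theta\ge q\rho^{r-4}/4$ with conditional probability $1-o(1)$.

Given everything except $F_{r-2}$, the selected plaintexts have independent uniform positions $x_{r-1}$. Since $x_r+x_{r-2}=f_{r-1}(x_{r-1})$, they are hits independently with probability $|F_{r-1}^{-1}(L)|/N$. Given $L$, this preimage has size $p+\operatorname{Bin}(N-p,|L|/N)$, which is at least $|L|+p/2$ with probability $1-o(1)$. A last Chernoff bound shows that the adversary accepts with probability at least $0.9-o(1)$.
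\end{proof}

For $p=q$, the attack uses $O\big(n^{1/(r-2)}N^{(r-3)/(r-2)}\big)$ queries.

\section{Conclusion}

For $N/p\le q\le p$, Theorem \ref{main} and Proposition \ref{lower} locate the security threshold at $q\,p^{r-3}=N^{r-3}$, up to factors polynomial in $n$. Adaptivity and decryption queries do not change it. In particular, for $t\ge2$ the exponent with $t+3$ rounds is exactly $t/(t+1)$.

We have not optimized the power of $n$, and we do not claim that the bound on the advantage is sharp below the threshold. The proof uses the independence of the round keys and of the tables throughout. Dependent keys and a single round function would need further arguments.

\appendix

\section{Proof of Proposition \ref{stars}}\label{appA}

We work under $\PP$ and first bound some counts in the public tables. For $j<\ell$ and $u_{j+1},\dots,u_{\ell-1}\in G$, let $\mathcal C_j$ be the set of pairs $(d_j,d_{j+1})$ for which the recursion
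\begin{equation}\label{diff}
d_{h+1}=d_{h-1}+F_h(u_h)+F_h(u_h+d_h)
\end{equation}
gives $d_\ell=0$. This recursion describes the difference of two trajectories. By (R1) for suitable keys, each $d_j$ occurs in $\lesssim1$ pairs of $\mathcal C_j$.

\begin{lemma}\label{pairs}
Outside a negligible event, each of the following sets has size $\lesssim\rho p$, for all values of the parameters.
\begin{itemize}
\item[(a)] For $j\ne j'$ and $z\in G$: the pairs $(u,u')\in D_j\times D_{j'}$ with $F_j(u)+F_{j'}(u')=z$.
\item[(b)] The pairs $u\ne u'$ in $D_2$ with $(u+u',F_2(u)+F_2(u'))\in\mathcal C_2$.
\item[(c)] For $y_0,y_1\in G$: the triples $(k,u,u')$, where $k$ is a backward query with plaintext $(x_0^k,x_1^k)$ and $u\ne u'$ are in $D_1$, such that
\[
u+u'=y_1+x_1^k,\qquad (u+u',\,y_0+x_0^k+F_1(u)+F_1(u'))\in\mathcal C_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix the parameters, and in (b) and (c) condition on the tables that define $\mathcal C_j$. A table query completes a new tuple only if its answer lies in a set of size $\lesssim p$. In (c), a backward query does so only if its answer lies in a set of size $\lesssim p^2$. So each of the $O(p)$ oracle calls completes a tuple with conditional probability $\lesssim\rho$. Since $\rho p\ge1$, the number of calls that do is $\lesssim\rho p$.

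Each call belongs to $\lesssim1$ tuples. This follows from (R2) in (a), from (R1) in (b), and from (R2) for a backward query in (c). For a table position $u$ in (c), fix all tables. Each backward answer then satisfies the two conditions, for some $u'\in G$, with conditional probability $\lesssim1/N$. By the Chernoff bound, $\lesssim1$ answers do. A union bound over the $N^{O(1)}$ parameters finishes the proof.
\end{proof}

\begin{lemma}\label{side}
Fix an inner layer $\ell$ and a gap set. Let $Z^k$ be the forward evaluation of the plaintext of $k$ with random gap values, and put
\[
\lambda_k=\sum_{i\ne k}\PP\big(X^i\text{ is public at the layers }2,\dots,\ell-1,\ X^i_\ell=Z^k_\ell\mid\tau\big).
\]
Define $\lambda_k^*$ with the additional condition that $(1,x^k_1)$ is public. Then $\lambda_k\lesssim\rho^{\ell-1}$ and $\sum_{k\text{ backward}}\lambda_k^*\lesssim q\rho^\ell$.
\end{lemma}

\begin{proof}
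The variables $u_j=X^i_j+\kappa_j$, $j<\ell$, are independent and uniform, given $\tau$ and the tables. The conditions on public entries have probability $\rho^{\ell-2}$, or $\rho^{\ell-1}$ for $\lambda_k^*$. If there is a gap below $\ell$, the last such gap value pays for the meeting, and both bounds follow.

Otherwise $d=X^i+X^k$ satisfies \eqref{diff}. Let $j=1$ if $d_1\ne0$. If $d_1=0$, let $j=2$; then $d_2=d_0\ne0$, and a meeting requires $\ell\ge3$. The meeting means that $(d_j,d_{j+1})\in\mathcal C_j$. If $u_j$ or $u_j+d_j$ is outside $D_j$, its table value pays for this, and again both bounds follow. So suppose that both are in $D_j$.

If $j=2$, then $k$ and the pair $(u_2,u_2+d_2)$ determine $i$. By Lemma \ref{pairs}(b), the sum over $i$ is $\lesssim(\rho p/N)\rho^{\ell-3}=\rho^{\ell-1}$. The variable $u_1$ gives the further factor $\rho$ in $\lambda_k^*$.

If $j=1$, then (R2) leaves $\lesssim1$ values of $u_1$, which proves the bound for $\lambda_k$. For $\lambda_k^*$, fix $i$. By Lemma \ref{pairs}(c) there are $\lesssim\rho p$ pairs $(k,u_1)$. The total is $\lesssim q(\rho p/N)\rho^{\ell-2}=q\rho^\ell$.
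\end{proof}

We now prove the proposition. There are $O(1)$ choices for the gaps, layers, directions and types of tokens, and we fix them.

\subsection{Stars}
The first non-public inner entry of a free token is read by nothing else. Its value pays for the meeting of that token. After summing over its query, each free token is thus removed with a factor $\lesssim\rho$.

Let $\ell$ be the layer of the left token, or $1$ if there is none. Let $\ell'$ be the layer of the right token, or $r$ if there is none.

\emph{The case $\ell<\ell'$.} Using random gap values, evaluate the chain forward to layer $\ell$ and backward to layer $\ell'$. Its weight is $N^2$ times the probability that the rounds $\ell,\dots,\ell'$ connect the two parts. Evaluate these rounds forward and average over their keys. The positions $u_j=x_j+\kappa_j$ are independent and uniform. The value $v_j$ used in round $j$ is $F_j(u_j)$ or a gap value. By \eqref{round}, the parts connect exactly when the two sums
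\[
\sum_{j\in[\ell,\ell']\text{ even}}v_j\qquad\text{and}\qquad\sum_{j\in[\ell,\ell']\text{ odd}}v_j
\]
take prescribed values. By (R2) the resulting factor is $\lesssim1$. If $\ell'-\ell\ge3$, each sum has at least two terms. We may then also impose $u_j\in D_j$ for $j\in A\cap[\ell,\ell']$, and by (R2) and Lemma \ref{pairs}(a) the factor is $\lesssim\rho^{|A\cap[\ell,\ell']|}$.

Given $\tau$, the conditions on the left and right tokens involve disjoint rounds and are independent. By Lemma \ref{side} and its mirror image, they give $\rho^{\ell-1}\rho^{r-\ell'}$. If $\ell'-\ell\le2$, this is at most $\rho^t$, and we are done.

Otherwise we check that the whole order is accounted for. Say that $k$ is forward. If there is a left token, the first non-public layer of the chain lies in $[1,\ell]$ and outside $A\cup T$. So $[1,\ell]$ contributes at most $\ell-1$ to the order. The layers $\ell',\dots,r-1$ contribute at most $r-\ell'$. At most one unit remains. If $\varepsilon=1$, it is supplied by (R3) in the sum over $k$. If $r\in A$ and there is a right token, it is supplied by the mirror image of the bound for $\lambda_k^*$. The sum over $k$ is therefore $\lesssim q\rho^\beta$.

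\emph{The case $\ell'<\ell$.} The two tokens read no non-public inner entries, so we may make $\ell'$ and $\ell$ gaps. The part of the chain between them has weight $\lesssim1$. Now $x_{\ell'}$ is evaluated forward and $x_\ell$ is evaluated backward.

The key $\kappa_\ell$ pays for the meeting of the right token, and then $\kappa_{\ell-1}$ pays for that of the left token. With the sums over the two queries, this gives $\rho^2$. The left token is public at $2,\dots,\ell-2$, and the right token is public at $\ell+1,\dots,r-1$. These conditions do not involve the two keys just used, and they have probability $\rho^{r-4}$. The total is $\lesssim q\rho^{r-2}$.

\subsection{Triangles}
Let the tokens belong to the queries $i,i'$, and let their common entry be at layer $j$.

Suppose that both tokens are forward, attached at $\ell<\ell'$, so that $j<\ell$. Make $\ell$ a gap and evaluate the chain forward. The keys or gap values of the rounds $r-1,r$ pay for its ciphertext, which cancels the factor $N^2$. The last gap value below $\ell'$ pays for the meeting at $\ell'$. The value of the common entry pays for the meeting at $\ell$. Lemma \ref{tokens} bounds the meeting at $j$. The total is $\lesssim q^3/N^3$. Two backward tokens are symmetric.

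Now let $X^i$ be attached at $\ell$ and $Y^{i'}$ at $\ell'$, so that $\ell'<j<\ell$. Make $\ell'$ and $\ell$ gaps, as above. The positions $x_{\ell'}$, $x_\ell$, $z=X^i_{\ell'}$ and $z'=Y^{i'}_\ell$ do not depend on $\kappa_{\ell'}$ or $\kappa_\ell$. Between the two layers, $X^i$ must follow one of $\lesssim1$ trajectories from $z$ to $x_\ell$, and $Y^{i'}$ one of $\lesssim1$ trajectories from $x_{\ell'}$ to $z'$. The two keys pay for this.

The two trajectories must also meet at $j$. By (R1), this leaves $\lesssim1$ values of $z'$ for each $z$, and conversely. Let $m(z)$ and $m'(z')$ count the queries $i$ and $i'$ with these positions. The number of admissible pairs $(i,i')$ is $\lesssim\|m\|_2^2+\|m'\|_2^2$, whose mean is $\lesssim q$ by Lemma \ref{tokens}. Summing over the query of the chain gives $q^2/N^2\le\rho^2$. \qed

\section{Harmful Candidates and the Proof of Proposition \ref{harm}}\label{appB}

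List the fixed part of $k$ by going inwards, first from the input side and then from the answer side. If its touches alone cause harm, there is a \emph{first harmful touch}. Reaching that touch requires reading only the earlier entries in the list. These leave every old path with three private entries that are not touched. So Proposition \ref{majorant} applies, with $\Sigma$ consisting of the non-public entries read so far and those of the old paths under discussion. We use it in this way before every cut below.

\begin{lemma}\label{single}
Let $i\ne h$ be old. Each of the following events has $\E[W_{k-1}\one\{\cdot\}]\lesssim1/N$:
\begin{itemize}
\item[(a)] the paths $h$ and $i$ share an entry;
\item[(b)] the fixed part of $k$ touches $i$, with no earlier harmful touch.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be the layer concerned, and in (b) take the first touch of $i$. In (a), cut $h$ at two private entries on the same side of $\ell$. By (G2), path $i$ reads neither. In both cases a token now meets $i$ at $\ell$. Cut $i$ at two private inner entries, at layers $b<b'$. If $\ell$ is not strictly between them, use Lemma \ref{tokens}. Otherwise the token passes through round $b$ or $b'$. The chains of $i$ do not depend on the key of that round, so it pays for the meeting.
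\end{proof}

\subsection{Harm Between the Frontier Layers}
Suppose that the fixed part is harmless. Harm then requires $k$ to be open and involves a touch strictly between $a$ and $c$. By Lemma \ref{weight}, the candidates that touch a given path there have weight $\lesssim1/N$.

By Proposition \ref{counts}, (H1) contributes $\lesssim(q/N)(q\rho^{t-1}+\rho^2)$. By Lemma \ref{single}(a), (H3) contributes $\lesssim q/N$. There are $O(q)$ pairs of paths that are equal or are parent and child. So by Lemma \ref{single}(b), (H2) with one touch in the fixed part contributes $\lesssim q^2/N^2$.

It remains to treat (H2) with both touches between $a$ and $c$. Fix $\Gamma$ and bound $W_{k-1}$ by $I_1\cdots I_{k-1}$. The expected weight is then at most a probability in the following experiment. The cipher answers the first $k-1$ queries, and query $k$ is evaluated with random gap values at $\Gamma$. Sample the tables when needed, and call a round of this evaluation \emph{random} if it is a gap or reads an unexposed entry.

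Say that $k$ is forward. Its path first reaches an unexposed entry at a layer $a'\le a$. The evaluation must then visit two entries at layers $\ell<\ell'$ beyond $a$. They lie on one old path, or on two old paths such that the input entry of one first occurred in the other. There are $O(q)$ such pairs of entries, and they are known at this time.

Fix a pair. If there is a random round in $[\ell,\ell')$, each visit is paid for by the last random round before it. The probability is then $\lesssim N^{-2}$. Otherwise let $j$ be the last random round below $\ell$. By (R1), there are $\lesssim1$ possible values of $(x_j,x_{j+1})$. If $j>a'$, the probability is again $\lesssim N^{-2}$. These cases total $\lesssim q^2/N^2$.

If $j=a'$, the conditional probability is $\lesssim1/N$. It vanishes unless the first unexposed entry of $k$ lies on one of the $\lesssim1$ exposed trajectories through the pair. This condition is decided before $k$ is answered, so we may compute its probability under $\PP_q$, for all $k$ together. Under $\PP_q$, different queries have different first unexposed entries, and only $O(q)$ pairs ever arise. The total is $\lesssim q/N$.

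\subsection{Harm in the Fixed Part}
The candidates of $k$ have total weight $\lesssim1$. So it suffices to bound the weighted probability of a first harmful touch. If this is a touch of the parent of $k$, Lemma \ref{single}(b) gives a total $\lesssim q/N$. We exclude that case from now on.

We use the following observation twice. Let two layers $\ell_1\ne\ell_2$ of a path be given. Suppose that the path may be cut at three layers different from $\ell_1$, one of which is $\ell_2$. Then two of the three have neither $\ell_1$ nor $\ell_2$ strictly between them. A cut there replaces the path by tokens at both given layers. These tokens are never backward at the lower layer and forward at the upper one. The same is true of the fixed part of $k$.

\emph{Two touches of one path.} The path has two private entries at layers other than those of the touches. Neither these nor the second touched entry has been read by $k$. By the observation and Lemma \ref{tokens}, the total is $\lesssim q^2/N^2$.

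\emph{A parent, its child and a third query.} The remaining cases of (H2) and (H3) involve a parent $i$, its child $i'$ and a third query $h$, where $k$ is $h$ or $i'$. The query $h$ meets $i$ in a non-public inner entry $e$ at a layer $\ell$, and it meets $i'$ at an inner layer $\ell'\ne\ell$. This is the configuration behind the yoyo attack of \cite{BLP}. The query $i'$ does not read $e$, by (G2) or by the case already excluded.

If $i'$ is old, cut it at two private entries that do not have $\ell'$ strictly between them. If $h$ is old, apply the observation to it with $\ell_1=\ell$ and $\ell_2=\ell'$. A private answer entry may be used in these cuts, because the path being cut is not the parent of either of the other two. So $h$ and $i'$ are now represented by tokens.

Cut $i$ at two private inner entries not read by $k$, at layers $b<b'$. If this can be done with $\ell$ not strictly between them, Lemma \ref{tokens} gives $N^{-2}$. Since $i'$ determines $i$, the total is $\lesssim q^2/N^2$.

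Otherwise $b<\ell<b'$, and the third available private entry of $i$ is its answer entry. Together with the root, this shows that $i$ has a non-public entry below $b$ and another above $b'$. We must bound the probability of
\begin{itemize}
\item[(E1)] some chain of $i$ with gaps $b,b'$ meets the token of $h$ at $\ell$, and
\item[(E2)] the tokens of $h$ and $i'$ meet at $\ell'$.
\end{itemize}
Let $x$ be the position of $h$ at $\ell$. By (R1), (E1) says that $f_\ell(x)$ lies in a set $V(x)$ of size $\lesssim1$, which does not depend on the rounds $b,\ell,b'$. If the token of $h$ in (E2) does not read $e$, then the value of $e$ pays for (E1). Otherwise, up to reflection, $h$ is forward at both layers and $\ell<\ell'$. If the token of $i'$ is also forward, $\kappa_r$ pays for (E1). If it is backward, let $(s,X^i_s)$ be a non-public entry with $s<b$. Its value pays for (E1) unless $X^h_s=X^i_s$. In all these cases (E2) does not depend on the variable used, so by Lemma \ref{tokens} the total is again $\lesssim q^2/N^2$.

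Finally, let the token of $i'$ be backward and let $X^h_s=X^i_s$. By (R1), (E2) leaves $\lesssim1$ values of $X^h_{\ell+1}$ for each $x$. Together with (E1), this puts $(X^h_{\ell-1},X^h_\ell)$ in a set of $\lesssim N$ pairs, which does not depend on $h$, $\kappa_b$ or $\kappa_\ell$. Keep this condition, and let $\kappa_\ell$ pay for (E1). Each of the pairs determines $(x_b,x_{b+1})$. By (R1), only $\lesssim1$ queries $h$ have $X^h_s=X^i_s$ and $X^h_b=x_b$. For each of them, $\kappa_b$ pays for $X^h_{b+1}=x_{b+1}$. The sum over $h$ is thus $\lesssim N\cdot N^{-2}$, and the sum over $i'$ is $\lesssim q/N$.

\emph{A private entry of a fragile path.} Suppose that the first harmful touch is of type (H1) only. Proceed as for the second bound of Proposition \ref{counts}, with the token of $k$ attached at the touched private entry. Since (H2) and (H3) fail, $k$ reads no private entry of the fragile path, and each other path involved has three private entries that $k$ does not read. We obtain a triangle or a star of order $t$. If it retains the token of $k$, the sum over $k$ is part of the sum in Proposition \ref{stars}, and the total is $\lesssim q\rho^t+\rho^2$.

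If the token of $k$ is discarded, the star or triangle is made from old paths only. Fix these paths and their cuts. Let $m$ be their largest index, and let $\mathcal E$ be the event that they occur. A touch of type (H1) in the fixed part is $\cF_k$-measurable and forces $W_k=0$. Since $W$ is a nonnegative supermartingale,
\[
\sum_{k>m}\E\big[W_{k-1}\one_{\mathcal E}\one\{\text{(H1) in the fixed part of }k\}\big]\le\E[W_m\one_{\mathcal E}] .
\]
Apply Proposition \ref{majorant} at time $m$, make the cuts, and sum with Proposition \ref{stars}. This again gives $\lesssim q\rho^t+\rho^2$.

Every contribution is $\lesssim\delta$, which proves Proposition \ref{harm}. \qed

\end{document}
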